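\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cs}{c^*_{k,\ell}}
\newcommand{\PM}{\mathbf{PM}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ex}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Gan--Han theorem on perfect matchings in dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gan and Han proved that a perfect matching, or a certificate that there is none, can be found in polynomial time in $k$-uniform hypergraphs whose relative minimum $\ell$-degree exceeds the threshold for perfect fractional matchings by a fixed amount.
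We give a short, self-contained proof of this theorem which needs no regularity lemma, no reachability partition and no result on almost perfect matchings.
The algorithm splits the vertices arbitrarily into $k$-sets and turns these sets into edges by exchanges of bounded size.
If it cannot continue, it outputs a labelling of the vertices by a small abelian group which rules out a perfect matching.
\end{abstract}

\maketitle

\section{Introduction}

Perfect matchings in graphs can be found in polynomial time~\cite{Edmonds}, while deciding their existence in $3$-uniform hypergraphs is NP-complete~\cite{Karp}.
This paper concerns the amount of density that makes the hypergraph problem tractable again.

Throughout, $1\le \ell<k$ are fixed integers.
A \emph{$k$-graph} $H$ is a family $E(H)$ of $k$-subsets, called \emph{edges}, of a finite set $V(H)$.
A \emph{matching} $M$ is a family of disjoint edges, and it is \emph{perfect} if its union $V(M)$ equals $V(H)$.
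We write $\delta_\ell(H)$ for the largest $d$ such that every $\ell$-set of vertices lies in at least $d$ edges.
Extending a question of Karpi\'nski, Ruci\'nski and Szyma\'nska~\cite{KRS}, Keevash, Knox and Mycroft~\cite{KKM} asked the following.

\begin{problem}
Let $\PM(k,\ell,\delta)$ be the perfect matching problem restricted to $n$-vertex $k$-graphs $H$ with $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$. For which $\delta$ is it in P?
\end{problem}

For $k\ge3$ and $\delta<1-(1-1/k)^{k-\ell}$ the problem is NP-complete, by a reduction of Szyma\'nska~\cite{Szy}. This bound was predicted to be sharp.

\begin{conjecture}[Keevash, Knox and Mycroft~\cite{KKM}]\label{conj}
If $\delta>1-(1-1/k)^{k-\ell}$, then $\PM(k,\ell,\delta)$ is in P.
\end{conjecture}

A \emph{perfect fractional matching} is a weighting $\omega\colon E(H)\to[0,1]$ in which the edges at each vertex have total weight $1$.
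Let $\cs$ be the least $c$ such that, for every $\gamma>0$ and all large $n$, every $n$-vertex $k$-graph with $\delta_\ell(H)\ge(c+\gamma)\binom{n-\ell}{k-\ell}$ has one.
Our purpose is to give a short proof of the following theorem.

\begin{theorem}[Gan and Han~\cite{GH}]\label{thm:main}
There is a constant $c=c(k)$ with the following property.
For every $\delta\in(\cs,1]$ there is an algorithm which, given an $n$-vertex $k$-graph $H$ with $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$, finds in time $O(n^c)$ a perfect matching of $H$ or a certificate that $H$ has none.
In particular, $\PM(k,\ell,\delta)$ is in P.
\end{theorem}

The exponent obtained in~\cite{GH} is triply exponential in $k$. One can take $c=4k^2+2$; see Remark~\ref{rem:fast}.

Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov~\cite{AFHRRS} conjectured that $\cs=1-(1-1/k)^{k-\ell}$.
This is now known, as a consequence of the recent proofs of Feige's conjecture~\cite{Fu,NW}; see Milojevi\'c and Sudakov~\cite{MS} for an exposition.
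Together with Theorem~\ref{thm:main}, it gives Conjecture~\ref{conj} for all $k$ and $\ell$.
We do not use these results.

\subsection{Space and divisibility barriers}

There are two standard ways to prevent a perfect matching in a dense $k$-graph.
The first is to take as edges all $k$-sets that meet a fixed set of $\lceil n/k\rceil-1$ vertices.
This \emph{space barrier} has no perfect fractional matching, and so
\begin{equation}\label{eq:space}
\cs\ge 1-(1-1/k)^{k-\ell}\ge 1/k .
\end{equation}
The second is to fix a set $Y$ of odd size and take all $k$-sets that meet $Y$ in an even number of vertices.
If we label the vertices of $Y$ by $1\in\Z_2$ and the others by $0$, then every edge has sum $0$ while the whole vertex set has sum $1$.
Our certificates generalise this \emph{divisibility barrier}.

\subsection{Related work}

For $\ell=k-1$, Conjecture~\ref{conj} was proved in~\cite{KKM}, and Han~\cite{Han} settled the boundary case $\delta=1/k$.
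Han and Treglown~\cite{HT} showed that $\PM(k,\ell,\delta)$ is in P for $\delta>\max\{1/3,\cs\}$.
As far as we know, the only earlier proof of Theorem~\ref{thm:main} is that of~\cite{GH}.

Several of our ingredients are borrowed.
Solubility, and the zero-sum argument that goes with it, come from~\cite{KKM}; we phrase them with group labels instead of lattices.
The observation that among a few vertices of large degree two must be interchangeable is used in~\cite{Han,HT,GH}.
The closest work in technique is that of Lang~\cite{Lang} (see also~\cite{ILMPS}), who combines the inheritance of minimum degree by small samples (cf.~\cite{FK}) with a theorem of Erd\H{o}s~\cite{Erdos} to find blow-ups, and tiles these using fractional and integral solutions.
The latter idea also underlies the work of Keevash and Mycroft~\cite{KM}.
Lang's main theorem assumes that most samples have no divisibility obstruction, so it does not decide the problem studied here.
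Absorption is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, bounded exchanges are a classical way to approximate maximum matchings~\cite{HS}, and sampling with limited independence is standard~\cite{Joffe,BR}.
Our contribution is the way these ideas are combined in Lemma~\ref{lem:label} and Theorem~\ref{thm:struct}.

\section{A labelling lemma and a structural theorem}

We write $V=V(H)$ and fix the constants
\[
q:=k^{k^2}\qquad\text{and}\qquad K:=2k^6q .
\]
A \emph{link set} of a vertex $v$ is a $(k-1)$-set $f$ such that $f\cup\{v\}$ is an edge.
The notation $a\ll b$ means that $a>0$ is sufficiently small in terms of $b$.
Constants in running times may depend on $k$, $\ell$ and $\delta$. Edge queries and arithmetic on $O(\log n)$-bit integers have unit cost.

\subsection{Labellings and solubility}

\begin{definition}
A \emph{labelling} of $H$ is a map $\phi\colon V\to G$, where $G$ is a finite abelian group.
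The \emph{label} of $X\subseteq V$ is $\phi(X):=\sum_{v\in X}\phi(v)$.
A \emph{solution} for $\phi$ is a matching $N$, possibly empty, with fewer than $|G|$ edges and with $\phi(V(N))=\phi(V)$.
We call $\phi$ \emph{soluble} if it has a solution.
\end{definition}

\subsection{Blocks and the labelling lemma}

A \emph{block partition} is a partition of $V$ into $k$-sets, called \emph{blocks}. Blocks need not be edges.
Our first statement provides a labelling adapted to any given block partition.

\begin{lemma}[Labelling Lemma]\label{lem:label}
For every $\delta\in(\cs,1]$ there are $C,n_0\in\mathbb N$ such that the following holds.
Let $H$ be a $k$-graph on $n\ge n_0$ vertices with $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$, and let $\cQ$ be a block partition.
In time $O(n^{4k^2+1})$ we can find a labelling $\phi\colon V\to G$ with $|G|\le q$, and a partition of $V$ into unions of blocks $V_0,V_1,V_2$ with $|V_0|\le C$, such that
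\begin{enumerate}[label=$(\arabic*)$]
\item if $Z\subseteq V_0$, $|Z|\le K$ and $\phi(V_0\setminus Z)=0$, then $H[V_0\setminus Z]$ has a perfect matching;
\item for $j\in\{1,2\}$, every $v\in V_j$ has more than $K$ pairwise disjoint link sets $f\subseteq\bigcup_{i<j}V_i$ with $\phi(f\cup\{v\})=0$.
\end{enumerate}
\end{lemma}

Thus $V_0$ is an absorber of constant size, and by (2) any other vertex can be covered by an edge of label $0$ whose remaining vertices lie in lower layers.

\subsection{The structural theorem}

An insoluble labelling rules out a perfect matching, while a soluble labelling of the above kind lets us repair any one block.

\begin{theorem}[Structural Theorem]\label{thm:struct}
Let $H$ be an $n$-vertex $k$-graph.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $H$ has a perfect matching, then every labelling of $H$ is soluble.
\item Let $\cQ$, $\phi$ and $V_0,V_1,V_2$ be as in Lemma~\ref{lem:label}. Given a solution $N$ for $\phi$ and a block $U$, we can find in time $O(n^k)$ a matching whose vertex set is a union of blocks, contains $U$, and has size at most $C+K$.
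\end{enumerate}
\end{theorem}

\section{Highlights of the proof: a comparison with the Gan--Han proof}

The proof in~\cite{GH} reserves an absorbing family of linear size, covers nearly all other vertices, and absorbs the rest.
It starts from the reachability partition of~\cite{HT}, refines it to accommodate vertices that are reachable to few others, and bounds the resulting coset group by a case analysis.
It then needs three derandomised absorbing lemmas.
It also needs an algorithmic form of the theorem of Chang, Ge, Han and Wang~\cite{CGHW} on matchings that miss at most $k$ vertices, which in turn rests on an algorithmic hypergraph regularity lemma.

We avoid these steps by repairing one block at a time.
Only boundedly many vertices move in a repair, so an absorber of constant size is enough, and repeating the repair takes the place of the almost perfect matching.
The absorber consists of complete blow-ups of small $k$-graphs, where finding a perfect matching is a matter of linear algebra.

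Two difficulties remain.
First, the absorber must be a union of blocks, since otherwise using it would break further blocks.
We therefore sample vertices and follow each of them around its block. This gives $k$ disjoint blow-ups which together fill whole blocks.
Second, a set of constant size need not contain a link set of every vertex.
Ours does so for most vertices, and these supply link sets for all the others. This is the reason for the two layers $V_1$ and $V_2$.

Finally, the labelling does not have to describe $H$ in any canonical way, and we compute a new one for each repair.
If it is insoluble we have a certificate, and if it is soluble we make progress.

\section{Proof of Theorem~\ref{thm:main}}

Our certificate is an insoluble labelling. By Theorem~\ref{thm:struct}(i) it is valid regardless of the degrees of $H$.
If $k\nmid n$, we output the constant labelling $1\in\Z_k$.
If $n<n_0$, we search exhaustively; when there is no perfect matching, the labelling by the standard basis of $\Z_2^n$ is insoluble.
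Otherwise we take any block partition $\cQ$ and repeat the following while some block $U$ is not an edge.

\begin{enumerate}[label=\arabic*.]
\item Apply Lemma~\ref{lem:label} to $\cQ$ to obtain a labelling $\phi\colon V\to G$.
\item Search all matchings with fewer than $|G|$ edges for a solution. If there is none, output $\phi$ and stop.
\item Find the matching given by Theorem~\ref{thm:struct}(ii), and replace the blocks that it covers by its edges.
\end{enumerate}

Each completed round gives a block partition with fewer non-edges.
Hence within $n/k$ rounds we either output a certificate or reach a perfect matching.
Step~2, which also serves to verify the certificate, takes time $O(n^{kq})$ and dominates the cost of a round.
So the theorem holds with $c=kq+1$. \qed

\begin{remark}\label{rem:fast}
Although this is not needed for the theorem, Step~2 can be done in time $O(n^k)$ using Monien's representative sets~\cite{Monien}, which gives $c=4k^2+2$.
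For each $g\in G$, run the following recursion from $Z=\emptyset$. If some edge of label $g$ avoids $Z$, mark one such edge $e$ and, provided $|Z|<kq$, recurse on $Z\cup\{v\}$ for each $v\in e$.
This makes boundedly many calls.
If an edge of label $g$ avoids a set $Y$ with $|Y|\le kq$, then so does a marked edge of label $g$, namely the one marked at a call with $Z\subseteq Y$ and $|Z|$ largest.
Thus the edges of a solution can be exchanged one by one for marked edges, and it suffices to search among those.
\end{remark}

\noindent\textbf{Organization.}
Section~\ref{sec:tools} contains three elementary tools. We prove Lemma~\ref{lem:label} in Section~\ref{sec:abs} and Theorem~\ref{thm:struct} in Section~\ref{sec:struct}.

\section{Useful tools}\label{sec:tools}

In this section and the next, $H$ is an $n$-vertex $k$-graph with $\delta_\ell(H)\ge\delta\binom{n-\ell}{k-\ell}$, and $\gamma:=(\delta-\cs)/2>0$.
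We call a $k$-graph $R$ on $[s]$ \emph{dense} if $\delta_\ell(R)\ge(\cs+\gamma)\binom{s-\ell}{k-\ell}$.
Double counting and~\eqref{eq:space} give
\begin{equation}\label{eq:deg}
\delta_1(H)\ge\frac1k\binom{n-1}{k-1},\qquad\text{and}\qquad \delta_1(R)\ge\Big(\frac1k+\gamma\Big)\binom{s-1}{k-1}\ \text{ for dense }R .
\end{equation}

\subsection{Zero sums and boxes}

We include the short proofs of two classical facts.

\begin{lemma}\label{lem:zero}
Every sequence of $t$ elements of a finite abelian group $G$ has a subsequence of fewer than $|G|$ terms with the same sum. For bounded $|G|$ it can be found in time $O(t)$.
\end{lemma}

\begin{proof}
Given any $|G|$ terms, two of their $|G|+1$ partial sums are equal, so some nonempty set of these terms has sum $0$. Discard it and repeat.
\end{proof}

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:box}
Let $1/m\ll\alpha,1/s,1/T$. Every $S\subseteq[m]^s$ with $|S|\ge\alpha m^s$ contains a box $J_1\times\dots\times J_s$ with $|J_1|=\dots=|J_s|=T$.
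\end{lemma}

\begin{proof}
The case $s=1$ is trivial. For $s>1$, at least $(\alpha/2)m^{s-1}$ tuples $z\in[m]^{s-1}$ have at least $\alpha m/2$ extensions in $S$.
For each of them, a random $T$-set $J_s\subseteq[m]$ satisfies $\{z\}\times J_s\subseteq S$ with probability at least $(\alpha/4)^T$.
So some $J_s$ works for at least $(\alpha/4)^{T+1}m^{s-1}$ tuples $z$, and we apply induction to these.
\end{proof}

\subsection{Samples}

For $y\in V^s$, let $H(y)$ be the $k$-graph on $[s]$ in which a $k$-set $I$ is an edge if $\{y_i:i\in I\}\in E(H)$.
A \emph{sample} is a sequence of random vertices of $H$ in which any $2k^2$ entries are independent, and each entry takes each value with probability between $1/n-1/n^2$ and $1/n+1/n^2$.

Samples of any constant length $t$ can be generated from polynomially many seeds~\cite{Joffe}.
Identify $V$ with $\Z_n$, take a prime $p\in[n^2,2n^2]$, and choose a uniformly random polynomial over $\mathbb F_p$ of degree less than $2k^2$.
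Its values at $1,\dots,t$ are uniform, and any $2k^2$ of them are independent by interpolation.
Read as integers in $[0,p)$ and reduced modulo $n$, they form a sample.
The number of polynomials is $O(n^{4k^2})$.

\begin{lemma}\label{lem:sample}
Let $1/n\ll1/s\ll\eps,\gamma,1/k$. If $y=(y_1,\dots,y_s)$ is a sample, then $H(y)$ is dense with probability at least $1-\eps$.
\end{lemma}

\begin{proof}
Here implied constants depend only on $k$ and $\gamma$. Put $d:=k-\ell$ and fix an $\ell$-set $J\subseteq[s]$.
The vertices $y_j$, $j\in J$, are distinct with probability $1-O(1/n)$. Condition on any choice of distinct values for them.
As $\ell+2kd\le2k^2$, any $2kd$ of the other entries are still independent, with unchanged distributions.

For each $d$-set $I\subseteq[s]\setminus J$, let $X_I$ indicate that $I\cup J$ is an edge of $H(y)$.
The degree of $J$ in $H(y)$ is $D=\sum_IX_I$, and
\[
\Ex X_I\ge d!\,\delta_\ell(H)\,(1/n-1/n^2)^d\ge\cs+3\gamma/2 .
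\]
Expand $\Ex(D-\Ex D)^{2k}$ as the sum of $\Ex\prod_{h=1}^{2k}(X_{I_h}-\Ex X_{I_h})$ over all $I_1,\dots,I_{2k}$.
A term vanishes if some $I_h$ is disjoint from all the others.
Otherwise, let each element of $\bigcup_hI_h$ share a unit weight equally among the indices $h$ for which it lies in $I_h$.
Each $h$ receives at most $d-1/2$, so $|\bigcup_hI_h|\le2kd-k$.
Hence there are $O(s^{2kd-k})$ nonzero terms, each of absolute value at most $1$.
By Markov's inequality, $|D-\Ex D|\ge\frac\gamma2\binom{s-\ell}{d}$ has probability $O(s^{-k})$.
Summing over the at most $s^{k-1}$ sets $J$, we see that $H(y)$ fails to be dense with probability $O(1/s+s^{k-1}/n)$, which is at most $\eps$.
\end{proof}

\section{An absorption lemma and the labelling}\label{sec:abs}

\subsection{Perfect matchings in blow-ups}

Let $R$ be a $k$-graph on $[s]$.
Disjoint sets $A_1,\dots,A_s\subseteq V$ form a \emph{blow-up} of $R$ if, for every $e\in E(R)$, each $k$-set with one vertex in each $A_i$, $i\in e$, is an edge of $H$.
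The next lemma is the only place where fractional matchings are used.

\begin{lemma}[Absorption Lemma]\label{lem:abs}
Let $1/T\ll1/s\ll\gamma,1/k$, and let $R$ be a dense $k$-graph on $[s]$.
There are an abelian group $G$ with $|G|\le k^k$ and elements $g_1,\dots,g_s\in G$ with the following property.
If $A_1,\dots,A_s$ form a blow-up of $R$, with $T-K\le|A_i|\le T$ for all $i$ and $\sum_i|A_i|g_i=0$, then $H[A_1\cup\dots\cup A_s]$ has a perfect matching.
\end{lemma}

\begin{proof}
There are finitely many $R$ for each $s$, so we may assume that $T$ is large in terms of $R$.
Write $\one_X\in\Z^s$ for the indicator vector of $X\subseteq[s]$.
Let $L\subseteq\Z^s$ be the subgroup generated by the vectors $\one_e$, $e\in E(R)$. Let $G:=\Z^s/L$, and let $g_i$ be the class of $\one_{\{i\}}$.

Deleting a set $Z$ of at most $k$ vertices from $R$ lowers each $\ell$-degree by at most $ks^{k-\ell-1}\le\frac\gamma2\binom{s-\ell}{k-\ell}$.
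So $R-Z$ has a perfect fractional matching, by the definition of $\cs$. This has two consequences.
Taking $|Z|\le1$ shows that the vectors $\one_e$ span $\mathbb R^s$.
Taking $Z=e\in E(R)$, giving $e$ weight $1$, and averaging over $e$, we obtain a perfect fractional matching $\omega$ of $R$ that is positive on every edge.

We now bound $|G|$.
By~\eqref{eq:deg}, $k\delta_1(R)>\binom s{k-1}$. So among any $k$ vertices of $R$ there are two, $i$ and $j$, with a common link set, and then $g_i=g_j$.
Thus the $g_i$ take only $r<k$ distinct values $h_1,\dots,h_r$.
Let $\rho\colon\mathbb R^s\to\mathbb R^r$ be the linear map whose $j$th coordinate is the sum of the coordinates $i$ with $g_i=h_j$.
Since $\rho$ is onto, some $r$ of the vectors $\rho(\one_e)$ are linearly independent.
They lie in the kernel of the surjection $\Z^r\to G$, $z\mapsto\sum_jz_jh_j$, so $|G|$ is at most the absolute value of their determinant.
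Each has length at most $k$, so $|G|\le k^r\le k^k$.

Finally, let $x:=(|A_1|,\dots,|A_s|)$. The assumption $\sum_i|A_i|g_i=0$ says that $x\in L$. Hence
\[
z:=x-\sum_{e\in E(R)}\lfloor T\omega(e)\rfloor\one_e
\]
lies in $L$, and its entries have absolute value at most $K+s^k$.
There are finitely many such vectors, so $z$ is an integer combination of the $\one_e$ with coefficients bounded independently of $T$.
As $\omega$ is positive and $T$ is large, it follows that $x=\sum_ea_e\one_e$ with integers $a_e\ge0$.
Split each $A_i$ into pieces of sizes $a_e$, one for each edge $e\ni i$.
For each $e$, the $k$ pieces belonging to $e$ can be covered by $a_e$ disjoint edges of $H$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:label}}

Put $\eta:=1/(3k^3)$ and $\eps:=\eta/8$, choose
\[
1/n_0\ll1/m\ll1/T\ll1/s\ll\gamma,1/k,
\]
and let $C:=ksT$.
Let $\pi$ be a permutation of $V$ whose cycles are the blocks. We apply it to tuples entrywise.
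Call $y\in V^s$ \emph{typical} if
\begin{enumerate}[label=(T\arabic*)]
\item $H(\pi^ay)$ is dense for every $a\in[k]$, and
\item at most $\eta n$ vertices of $H$ have no link set inside $\{y_1,\dots,y_s\}$.
\end{enumerate}

If $y$ is a sample, then so is each $\pi^ay$. By Lemma~\ref{lem:sample}, (T1) fails with probability at most $k\eps$.
If $v$ is a uniformly random vertex independent of $y$, then $y':=(y_1,\dots,y_{s-1},v)$ is also a sample, and $v$ has a link set inside $\{y_1,\dots,y_{s-1}\}$ whenever $H(y')$ is dense.
So the expected number of vertices counted in (T2) is at most $\eps n$, and (T2) fails with probability at most $\eps/\eta$.
Thus a sample of length $s$ is typical with probability at least $3/4$.

\medskip\noindent\emph{The absorber.}
Generate a sample $(x_{i,j})_{i\in[s],j\in[m]}$ from a random polynomial as in Section~\ref{sec:tools}.
For $\mathbf j\in[m]^s$, put $x_{\mathbf j}:=(x_{1,j_1},\dots,x_{s,j_s})$.
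The expected proportion of $\mathbf j$ for which $x_{\mathbf j}$ is typical is at least $3/4$.
The probability that two entries $x_{i,j}$ lie in a common block is at most $(sm)^2k/n\le1/4$.
Hence for some polynomial the $sm$ entries lie in distinct blocks and at least half of the $x_{\mathbf j}$ are typical.
Testing a polynomial takes time $O(n)$, so we find one in time $O(n^{4k^2+1})$.

The list $(H(\pi^ax_{\mathbf j}))_{a\in[k]}$ takes at most $2^{k\binom sk}$ values.
By the pigeonhole principle and Lemma~\ref{lem:box}, we find in constant time a box $J_1\times\dots\times J_s$, with all $|J_i|=T$, on which $x_{\mathbf j}$ is always typical and this list is constant, say $(R_1,\dots,R_k)$. Put
\[
A_{a,i}:=\{\pi^a(x_{i,j}):j\in J_i\}\quad(a\in[k],\ i\in[s]),\qquad V_0:=\bigcup_{a,i}A_{a,i}.
\]
The sets $A_{a,i}$ are disjoint and have size $T$, and $V_0$ is a union of $sT$ blocks.
For each $a$, the sets $A_{a,1},\dots,A_{a,s}$ form a blow-up of the dense $k$-graph $R_a$.

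Let $G_a$ and $g_{a,1},\dots,g_{a,s}$ be given by Lemma~\ref{lem:abs} for $R_a$; they can be read from a fixed finite table.
Put $G:=G_1\oplus\dots\oplus G_k$, so that $|G|\le q$, and give each vertex of $A_{a,i}$ the label $g_{a,i}$.
If $\phi(V_0\setminus Z)=0$, then $\sum_i|A_{a,i}\setminus Z|\,g_{a,i}=0$ for each $a$.
So (1) follows by applying Lemma~\ref{lem:abs} to each of the $k$ blow-ups.

\medskip\noindent\emph{The layers.}
Choose $T$ points $\mathbf j$ of the box, any two of which differ in every coordinate.
They give $T$ pairwise disjoint typical tuples inside $V_0$.
By (T2), all but at most $2\eta n$ vertices have a link set inside at least $T/2$ of these tuples.
Let $V_1$ be the union of the blocks outside $V_0$ that consist only of such vertices, and let $V_2:=V\setminus(V_0\cup V_1)$.
Then $|V_2|+kT\le3k\eta n=n/k^2$.

By~\eqref{eq:deg}, a set of at most $n/k^2$ vertices meets at most
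\[
\frac n{k^2}\binom{n-2}{k-2}<\frac1k\binom{n-1}{k-1}\le\delta_1(H)
\]
link sets of any given vertex.
So for each $v\in V_2$ we can greedily choose $T$ disjoint link sets avoiding $V_2$.

For $j\in\{1,2\}$, every $v\in V_j$ now has at least $T/2$ disjoint link sets inside $\bigcup_{i<j}V_i$.
We extend $\phi$ first to $V_1$ and then to $V_2$.
When we reach $v$, these link sets are already labelled, and at least $T/(2q)>K$ of them have the same label $g$.
Setting $\phi(v):=-g$ gives (2).
The layers and their labels are found in time $O(n^k)$. \qed

\section{Proof of Theorem~\ref{thm:struct}}\label{sec:struct}

\subsection{Proof of part (i)}

The labels of the edges of a perfect matching sum to $\phi(V)$.
By Lemma~\ref{lem:zero}, fewer than $|G|$ of these edges have the same sum, and they form a solution. \qed

\subsection{Proof of part (ii)}

We grow a matching $M$ and a union of blocks $B\supseteq V(M)$.
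Initially $M:=N$, and $B$ is the union of $U$ and all blocks meeting $V(N)$.
For $j=2$, and then for $j=1$, do the following.
\begin{enumerate}[label=(\alph*)]
\item Apply Lemma~\ref{lem:zero} to the labels of the blocks in $V_j\setminus B$, and add the fewer than $q$ chosen blocks to $B$. Afterwards $\phi(V_j\setminus B)=0$.
\item For each $v\in(V_j\cap B)\setminus V(M)$ in turn, choose a link set $f$ as in Lemma~\ref{lem:label}(2) that avoids $V(M)$. Add the edge $f\cup\{v\}$ to $M$, and add the blocks meeting $f$ to $B$.
\end{enumerate}

If $B$ consists of $b$ blocks before a stage, then (b) treats at most $k(b+q)$ vertices, each of which adds at most $k-1$ blocks.
So $B$ has at most $k^2(b+q)$ blocks after the stage.
It starts with at most $kq$ blocks, and therefore never has more than $k^2(k^3+k^2+1)q\le2k^5q$.
Thus $|V(M)|\le|B|\le K$ at all times. Since Lemma~\ref{lem:label}(2) provides more than $K$ disjoint link sets, the choices in (b) can be made.

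The link sets used at stage $j$ lie in lower layers, so $V_j\cap B$ does not change after step (a) of that stage.
Hence at the end we have $V_j\cap B=V_j\cap V(M)$ and $\phi(V_j\setminus B)=0$ for both $j=1$ and $j=2$.
Every edge added to $N$ has label $0$, so $\phi(V(M))=\phi(V(N))=\phi(V)$.
Now $V$ is the disjoint union of
\[
V(M),\qquad V_0\setminus V(M),\qquad V_1\setminus B,\qquad V_2\setminus B,
\]
and therefore $\phi(V_0\setminus V(M))=0$.
By Lemma~\ref{lem:label}(1) with $Z=V_0\cap V(M)$, the $k$-graph $H[V_0\setminus V(M)]$ has a perfect matching, which we find in constant time.
Together with $M$ it covers exactly $V_0\cup B$. This set is a union of blocks, contains $U$, and has size at most $C+K$.
All the steps take time $O(n^k)$. \qed

\end{document}
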